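\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\rr}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\uu}{\mathbf u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathsf P}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\SigmaP}{\Sigma^{\mathsf P}}
\newcommand{\PiP}{\Pi^{\mathsf P}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\wid}{wid}

\title{The exact complexity of short Presburger arithmetic}
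\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of short Presburger sentences for every quantifier prefix and every number of inequalities. With $k$ alternating blocks and $s\ge2$ inequalities, the decision problem is complete for level $k-d$ of the polynomial hierarchy, and is in $\PP$ when $k\le d$. Here $d\in\{2,3,4,5\}$ is an explicit function of $s$ and the dimensions of the last two blocks. Nguyen and Pak reached level $m$ using $m+2$ blocks, $4m+1$ variables and $10m$ inequalities. We show that for $m+2$ blocks the optimal numbers are $m+4$ variables and four inequalities. With three more blocks, two inequalities suffice. With unboundedly many quantifiers, sentences with two inequalities are $\PSPACE$-complete.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of the results}
A \emph{short Presburger sentence} has the form
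\[
\text{(Short-PA)}\qquad
\exists\,\x_1\;\;\forall\,\x_2\;\dots\;\forall/\exists\,\x_k\;:\;\beta\bigl(L_1\ge0,\,\dots,\,L_s\ge0\bigr).
\]
Here $\x_i\in\zz^{n_i}$ are alternating blocks of variables, $L_1,\dots,L_s$ are integer affine functions of these variables, and $\beta$ is a Boolean function. The \emph{format} $(n_1,\dots,n_k;\,s)$ is a fixed list of positive integers. The input consists of $\beta$ and the coefficients of the $L_j$, written in binary.

Sentences with two blocks can be decided in polynomial time. The main theorem of Nguyen and Pak \cite[Thm.~1.5]{NP1} says that (Short-PA) is $\SigmaP_m$-complete for a certain format with $m+2$ blocks, $4m+1$ variables and $10m$ inequalities. In this paper we find the complexity of \emph{every} format.

It turns out that the number of inequalities does not need to grow with $m$. Four are enough for $m+2$ blocks, and two are enough for $m+5$ blocks. For example, it is $\NP$-complete to decide sentences
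\[
\exists x_1\;\forall x_2\;\exists x_3\;\forall x_4\;\exists x_5\;\forall x_6\;:\quad L_1\ge0\;\lra\;L_2\ge0
\]
in six integer variables.

\subsection{Precise statements}
For a format with $k,s\ge2$, define
\[
d\;=\;
\begin{cases}
5 & \text{if } s=2,\\
4 & \text{if } s=3,\\
2 & \text{if } s\ge4 \text{ and } n_{k-1},n_k\ge2, \text{ or if } s\ge5 \text{ and } n_k\ge3,\\
3 & \text{in all other cases.}
\end{cases}
\]

\begin{theo}[Main result]\label{th:main}
Fix a format with $k,s\ge2$. If $k>d$, then deciding \textup{(Short-PA)} is $\SigmaP_{k-d}$-complete, even for one fixed function $\beta$. If $k\le d$, then it is in $\PP$.
\end{theo}

By negation, the same holds with $\PiP_{k-d}$ when the first quantifier is $\forall$. The omitted formats are in $\PP$. For $k=1$ this follows from \cite{Len}. For $s=1$, the innermost variable that occurs in $L_1$, if any, can make the inequality either true or false.

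\begin{cor}\label{cor:five}
For every $m\ge1$, the following five formats are $\SigmaP_m$-complete, where $1^m$ stands for $m$ blocks of dimension one:
\[
\begin{array}{c|l|c|c|c}
 & (n_1,\dots,n_k) & \textup{blocks} & \textup{variables} & \textup{inequalities}\\ \hline
\textup{(a)} & (1^m,2,2) & m+2 & m+4 & 4\\
\textup{(b)} & (1^m,1,3) & m+2 & m+4 & 5\\
\textup{(c)} & (1^m,1,1,1) & m+3 & m+3 & 4\\
\textup{(d)} & (1^m,1,1,1,1) & m+4 & m+4 & 3\\
\textup{(e)} & (1^m,1,1,1,1,1) & m+5 & m+5 & 2
\end{array}
\]
Unless the polynomial hierarchy collapses, every $\SigmaP_m$-hard format arises from one of these by increasing some of its entries and adding outer blocks.
\end{cor}

Thus row (a) is the optimal form of the Nguyen--Pak theorem. Row (c) has the fewest variables, and row (e) has the fewest inequalities. Since the reduction is uniform in $m$, we also obtain:

\begin{theo}\label{th:pspace}
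For every fixed $s\ge2$, deciding prenex Presburger sentences with $s$ inequalities and arbitrarily many quantifiers is $\PSPACE$-complete.
\end{theo}

For the hardness part, we store a union of residue classes in the \emph{records} of a rational number $\alpha$, i.e., in the times $t$ at which the distance from $\alpha t$ to $\zz$ reaches a new maximum. Being a record is expressed by two comparisons, and this gives rows (a)--(c). For rows (d) and (e), each comparison is viewed as membership in a checkerboard. We then produce two checkerboards at once, first from three inequalities and then from two.

For the membership part, we give a polynomial time algorithm for $\exists\forall\exists$ sentences in which the coefficient matrix of the last two blocks has rank at most three. We reduce to this case by reversing the inner quantifiers, which is possible when $s\le3$.

\subsection{Historical overview}
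When the number of variables is fixed and the number of inequalities is not, Gr\"adel \cite{Gra} and Sch\"oning \cite{Sch} found fragments of Presburger arithmetic that are complete for levels of the polynomial hierarchy. See \cite{NP3} for long systems of inequalities, and \cite{Haa} for a survey. On the algorithmic side, Lenstra \cite{Len} solved integer programming in fixed dimension. Kannan \cite{Kan} and Eisenbrand--Shmonin \cite{ES} extended this to parametric programs. We use the following consequence of the work of Barvinok and Woods \cite{BW}.

\begin{theo}[{Woods \cite{Woo}, see \cite[Thm.~1.9]{NP1}}]\label{th:woods}
For every fixed format with $k=2$, \textup{(Short-PA)} can be decided in polynomial time.
\end{theo}

Nothing below relies on Kannan's partition theorem, which was assumed in \cite{NP2} and refuted in \cite{NP1}.

Several ideas in the proofs come from earlier work. Writing arithmetic progressions into a continued fraction modulo $M$, and recognizing its convergents by an empty parallelogram, is the method of \cite{NP1}. Encoding truth values by residues modulo primes goes back to Stockmeyer and Meyer \cite{SM}. Lemma~\ref{lem:gap} is a quantitative variant of the best approximation property of even continued fractions \cite{SW}. Lemma~\ref{lem:bound} follows Cooper's elimination procedure \cite{Coo}, and Lemma~\ref{lem:lists} is a variant of the parametric flatness lemmas in \cite{Kan,ES}. The L-shaped fundamental domain in Lemma~\ref{lem:three} is classical \cite{BS,WC}.

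\section{Notations}

\begin{itemize}
\item[] $\nn=\{0,1,2,\dots\}$, and $\|a\|$ is the distance from $a\in\rr$ to $\zz$.
\item[] Absolute values of vectors and inequalities between vectors are coordinatewise.
\item[] Quantifiers range over $\zz$ unless stated otherwise. Strict inequalities and rational coefficients are allowed, since over $\zz$ each such inequality can be rewritten as one inequality $L\ge0$.
\item[] A \emph{short formula} is a Boolean combination of a bounded number of rational linear inequalities in a bounded number of variables, computable in polynomial time from the input. It defines a \emph{short set} in real space. By Fourier--Motzkin elimination, short formulas are closed under quantification over $\rr$.
\item[] A \emph{floor formula} is defined in the same way, but may also contain a bounded number of floor functions.
\item[] A \emph{lattice} in $\zz^s$ is a subgroup of any rank, given by generators.
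\item[] For a nonempty polytope $P$, we let $\wid_w(P)=\max_P w\cdot\x-\min_P w\cdot\x$.
\end{itemize}

\section{Basic properties of even continued fractions}\label{sec:frac}

\subsection{Records}
Let $n\ge3$, and let $c_1,\dots,c_{n-1}\ge2$ be even integers. Define points $w_j=(a_j,b_j)$, for $0\le j\le n$, by
\begin{equation}\label{eq:rec}
w_{j-1}+w_{j+1}=c_jw_j,\qquad a_0=b_n=0,\qquad a_1=b_{n-1}=1.
\end{equation}
Let $p=b_0$ and $q=b_1$, so that $p/q=c_1-1/(c_2-1/(c_3-\cdots))$. Put
\[
\alpha=\frac{p+q}{2p}\in(0,1),\qquad
\Omega=\{\mu w_0+\nu w_1\;:\;\mu,\nu\in\zz,\ \mu+\nu\text{ odd}\}.
\]
The recurrence gives the following properties.

\begin{itemize}
\item[P1)] The sequence $a_j$ is strictly increasing, $b_j$ is strictly decreasing, and both are convex. Hence $a_{j+1}-a_j\ge a_{j+1}/n$ and $b_j-b_{j+1}\ge b_j/n$. Also $p\ge(c_1-1)q$.
\item[P2)] We have $a_n=p$, because $\det(w_j,w_{j+1})$ does not depend on $j$. Also $\gcd(p,q)=1$, $a_j\equiv j$ and $b_j\equiv n-j\pmod2$.
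\item[P3)] Since all $c_j$ are even, $\Omega=\{\mu w_j+\nu w_{j+1}:\mu+\nu\text{ odd}\}$ for every $j<n$.
\item[P4)] We have $\Omega=\{(t,b)\in\zz^2:b\equiv(p+q)t+p\pmod{2p}\}$. For a given $t$, the least value of $|b|$ is therefore $p-2p\|\alpha t\|$. For $t=a_j$ this value is $b_j$.
\end{itemize}

\begin{lem}\label{lem:gap}
If $v\in\Omega$ is not one of $\pm w_0,\dots,\pm w_n$, then $|v|\ge(1+\frac1n)w_j$ for some $j$.
\end{lem}

\begin{proof}
Take the largest $j$ with $|v_1|\ge(1+\frac1n)a_j$. If $j=n$ we are done, as $b_n=0$. Otherwise write $v=\mu w_j+\nu w_{j+1}$. By (P3) we have $|\mu|\ne|\nu|$, and by assumption the larger of the two is at least $2$. If $|\nu|>|\mu|$, then
\[
|v_1|\;\ge\;|\nu|a_{j+1}-(|\nu|-1)a_j\;\ge\;2a_{j+1}-a_j\;\ge\;(1+\tfrac1n)a_{j+1},
\]
contrary to the choice of $j$. So $|\mu|>|\nu|$, and in the same way $|v_2|\ge2b_j-b_{j+1}\ge(1+\frac1n)b_j$.
\end{proof}

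In particular, every $v\in\Omega$ satisfies $|v|\ge w_i$ for some $i$.

\begin{lem}\label{lem:records}
\textup{(i)} If $x\in\zz$ and $|x|<a_j$, then $\|\alpha x\|<\|\alpha a_j\|$.

\textup{(ii)} If $p\nmid t$ and $|t|\notin\{a_0,\dots,a_n\}$, then some integer $0\le x\le p$ has $x<|t|$ and $\|\alpha x\|>\|\alpha t\|$.
\end{lem}

\begin{proof}
For (i), take $(x,b)\in\Omega$ with $|b|$ least, and take $i$ with $|(x,b)|\ge w_i$. Then $i<j$, so $|b|>b_j$, and (P4) applies. For (ii), take $(t,b)\in\Omega$ with $|b|$ least. Both coordinates are nonzero, since $b\equiv qt\pmod p$. Lemma~\ref{lem:gap} gives $j$ with $|t|>a_j$ and $|b|>b_j$. Let $x=a_j$.
\end{proof}

\subsection{A periodic version}
Assume now that
\begin{equation}\label{eq:assume}
n\text{ is odd}\qquad\text{and}\qquad c_1>2n+3.
\end{equation}
Replace $c_1$ by $c_1-2$, and mark the objects of the new continued fraction with primes. Then $b'_j=b_j$ for $j\ge1$, and $p'=p-2q$. The numbers $p,p',q$ are pairwise coprime, and only $q$ is even. Define
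\[
N=2pp',\qquad \xi=\Bigl(\frac1{2p'},\,\frac1p\Bigr),\qquad \eta=\Bigl(\frac qp,\,\alpha'\Bigr)=\Bigl(\frac qp,\,\frac{p'+q}{2p'}\Bigr).
\]
Then $\xi,\eta\in[0,1]^2$, and both $N\xi=(p,2p')$ and $N\eta=(2p'q,\,p(p'+q))$ are primitive integer vectors. Consider the \emph{checkerboard}
\[
\cB=\{(X,Y)\in\rr^2\;:\;\|Y\|<\|X\|\}.
\]
Call a point $(X,Y)\in\frac1N\zz^2$ \emph{generic} if $X+Y,\,X-Y\notin\zz$, i.e., if $\|X\|\ne\|Y\|$. Since $\gcd(p,2p')=1$, the points $\sigma\xi$ and $\sigma\eta$ are generic for every integer $\sigma$ with $p\nmid\sigma$. Call such a $\sigma$ \emph{good} if $\sigma\xi\notin\cB$ and $\sigma\eta\notin\cB$. This depends only on $\sigma$ modulo $N$.

\begin{lem}\label{lem:periodic}
Let $u$ be an integer with $p\nmid u$.

\textup{(i)} If $2u=a_j$ for some $j$, then no $\sigma\equiv u\pmod p$ is good.

\textup{(ii)} If $2u\not\equiv\pm a_j\pmod p$ for all $j$, then some $\sigma\equiv u\pmod p$ is good.
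\end{lem}

\begin{proof}
For $j\ge1$ we have $pa'_j=p'a_j+2b_j$. Indeed, this holds for $j=1,2$, and from then on both sides obey the same recurrence. Using $b_j\le q\le qa_j$, we get
\begin{equation}\label{eq:close}
\frac{w_j}p\;\le\;\frac{w'_j}{p'}\;\le\;(1+\varepsilon)\frac{w_j}p,
\qquad\text{where}\quad\varepsilon=\frac{2q}{p'}\le\frac2{c_1-3}<\frac1n.
\end{equation}
This also holds for $j=0$, where $w_0/p=w'_0/p'=(0,1)$.

Let $\varphi(t)=\bigl(2\|t/(2p)\|,\;1-2\|\alpha t\|\bigr)$, and define $\varphi'$ likewise. By (P4), we have $\varphi(a_j)=w_j/p$, and in general $\varphi(t)=|v|/p$ for some $v\in\Omega$ with $v_1\equiv t\pmod{2p}$. Note that $2\alpha u\equiv qu/p\pmod1$. Therefore, an integer $\sigma\equiv u\pmod p$ is good if and only if $\varphi'(\sigma)<\varphi(2u)$ in both coordinates.

By Lemma~\ref{lem:gap} and \eqref{eq:close}, we always have $\varphi'(\sigma)\ge w'_i/p'\ge w_i/p$ for some $i$. Since $w_i<w_j$ is impossible, this proves (i).

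In (ii), both coordinates of $\varphi(2u)$ are positive, and Lemma~\ref{lem:gap} gives $\varphi(2u)\ge(1+\frac1n)w_j/p$ for some $j$. By \eqref{eq:close}, $\varphi(2u)>w'_j/p'=\varphi'(a'_j)$. So any $\sigma$ with $\sigma\equiv u\pmod p$ and $\sigma\equiv a'_j\pmod{2p'}$ is good.
\end{proof}

\section{From Boolean sentences to continued fractions}\label{sec:encode}

\subsection{Residue classes}
A \emph{sieve} consists of an odd integer $M\ge5$ and a list of residue classes $g_1+e_1\zz,\dots,g_h+e_h\zz$ with $e_i\mid M$. We denote their union by $\Delta$.

Consider Boolean sentences $Q_1\uu_1\dots Q_m\uu_m\,\Psi$, where the quantifiers alternate, $Q_m=\exists$, and $\Psi$ is a $3$-CNF. Deciding them is $\SigmaP_m$-complete for odd $m$, $\PiP_m$-complete for even $m$, and $\PSPACE$-complete when $m$ is part of the input \cite{SM,Wra}.

\begin{lem}\label{lem:qbf}
Given such a sentence, with any $m$, we can compute in polynomial time a sieve and integers $\tau_1,\dots,\tau_m$ such that the sentence is equivalent to
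\[
Q_1z_1\;\dots\;Q_mz_m\;:\;\tau_1z_1+\dots+\tau_mz_m\notin\Delta .
\]
\end{lem}

\begin{proof}
Assign distinct primes $5,7,11,\dots$ to the Boolean variables, and let $M$ be their product. An integer $z$ encodes the assignment in which a variable is true when its prime does not divide $z$. The value of a clause depends only on $z$ modulo a product of at most three primes, and this product is polynomially bounded. Put all falsifying residue classes of all clauses into the sieve.

Let $\tau_i$ be the product of the primes outside the $i$-th block. A prime of the $i$-th block divides $z=\sum_j\tau_jz_j$ if and only if it divides $z_i$. So $z_i$ controls exactly the values of $\uu_i$, and it can produce all of them.
\end{proof}

Note that the $z_i$ range over all of $\zz$. This is why the outer quantifiers cost no inequalities.

\subsection{The construction}
Given a sieve, let $n=2Mh+3$, and define $r_0,\dots,r_n$ as follows. Start with $0,1$. Then, for each class $g+e\zz$ of the sieve, append the progression
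\[
2+2M(g+ie),\qquad 0\le i<2M.
\]
End with $1,0$. The terms $r_1,\dots,r_{n-1}$ are invertible modulo $M^2$. Let $c_j$ be the even integer in $[2,2M^2]$ with
\[
c_jr_j\;\equiv\;r_{j-1}+r_{j+1}\pmod{M^2}.
\]
Finally, add $2nM^2$ to $c_1$, so that \eqref{eq:assume} holds. By induction, $a_j\equiv r_j\pmod{M^2}$ for all $j$. In particular, $M^2\mid p$.

In the interior of each progression we have $c_j=2$. Thus the sequence $(c_j)$ consists of $h$ runs of twos and $2h+2$ further terms. A run of $l$ twos acts in \eqref{eq:rec} by the matrix $\left(\begin{smallmatrix}l+1&-l\\ l&1-l\end{smallmatrix}\right)$. So $p$ and $q$ can be computed in polynomial time, although $n$ may be exponentially large.

\begin{lem}\label{lem:design}
For $y,z\in\zz$, put
\begin{equation}\label{eq:ut}
u=1+Mz+M^2y\qquad\text{and}\qquad t=2u.
\end{equation}
Then $p\nmid t$. If $z\in\Delta$, then $t=a_j$ for some $y$ and some $0<j<n$. If $z\notin\Delta$, then $t\not\equiv\pm a_j\pmod p$ for all $y$ and $j$.
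\end{lem}

\begin{proof}
We have $t\equiv2\pmod M$, which gives the first claim. If $z\in\Delta$, then $r_j\equiv2+2Mz\pmod{M^2}$ for two indices $j$ that differ by $M$. One of them is even. For this index $a_j$ is even, and $a_j/2\equiv1+Mz\pmod{M^2}$.

Conversely, suppose $t\equiv\pm r_j\pmod{M^2}$. None of $0,\pm1,-2$ is congruent to $2$ modulo $M$. So the sign is plus and $r_j=2+2M(g+ie)$ for some class of the sieve. Then $z\equiv g+ie\pmod M$, and $z\in\Delta$.
\end{proof}

\section{Proof of Theorem~\ref{th:main} (hardness part)}\label{sec:hard}

\begin{prop}\label{prop:define}
Given a sieve, we can compute in polynomial time a formula that defines the condition $z\notin\Delta$, starts with $\forall$, and has any prescribed one of the formats
\[
(2,2;\,4),\qquad(1,3;\,5),\qquad(1,1,1;\,4),\qquad(1,1,1,1;\,3),\qquad(1,1,1,1,1;\,2).
\]
Its Boolean function depends only on the format.
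\end{prop}

Substitute $z=\sum\tau_iz_i$ as in Lemma~\ref{lem:qbf}, and negate the sentence if $m$ is even. This shows that the five formats in Corollary~\ref{cor:five} are $\SigmaP_m$-hard. Every format with $k-d=m$ is obtained from one of them by adding unused variables and inequalities. So the hardness part of Theorem~\ref{th:main} follows from the proposition.

We now construct the five formulas. Throughout, $u$ and $t$ abbreviate the affine functions \eqref{eq:ut}, and we use Lemma~\ref{lem:design} without further mention.

\subsection{Two blocks}\label{ss:two}
Let $\lambda=\alpha t+\frac12-y'$ and $\lambda'=\alpha x+\frac12-x'$. The first two formulas are
\begin{align}
\forall y,y'\;\;\exists x,x'\;&:\quad
[\,x<t\,\lra\,-x<t\,]\;\land\;[\,\lambda'<\lambda\,\lra\,-\lambda'<\lambda\,],\label{eq:Fa}\\
\forall y\;\;\exists x,x',y'\;&:\quad
[\,x<t\,\lra\,-x<t\,]\;\land\;-\lambda<\lambda'<\lambda<1.\label{eq:Fb}
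\end{align}
The first bracket follows from $|x|<|t|$, and is equivalent to it when $t>0$. The same goes for the second bracket and $|\lambda'|<|\lambda|$.

Let $z\notin\Delta$. For any $y$, take $x$ from Lemma~\ref{lem:records}(ii), and take $x'$ with $|\lambda'|=\frac12-\|\alpha x\|$. Then $|\lambda'|<\frac12-\|\alpha t\|\le|\lambda|$ for all $y'$. This proves \eqref{eq:Fa}. It also proves \eqref{eq:Fb}, with $y'=\floor{\alpha t+\frac12}$.

Let $z\in\Delta$, and take $y$ with $t=a_j$. By (P4), the only value of $\lambda$ in $(0,1)$ is $b_j/(2p)=\frac12-\|\alpha t\|$. We may choose this value in \eqref{eq:Fa}, and it is forced in \eqref{eq:Fb}. Either formula then requires $|x|<t$ and $\|\alpha x\|>\|\alpha t\|$, which Lemma~\ref{lem:records}(i) rules out.

\subsection{Three variables and four inequalities}
Here we pack two integers into one variable $x$. Let $H=4p^2$ and $C=2H+8$, and put
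\[
\theta_\pm=\alpha x\pm\Bigl(\alpha t-\frac xH\Bigr),\qquad
I=\Bigl[\,Ct+\frac{x+t}H,\;\;Ct+1+\frac{x-t}H\,\Bigr].
\]
The interval $I$ may be empty. The formula is
\begin{equation}\label{eq:Fc}
\forall y\;\;\exists x\;\;\forall i\;:\quad[\,i\le\theta_+\,\lra\,i\le\theta_-\,]\;\land\;[\,i\le\theta_+\;\lor\;i\notin I\,].
\end{equation}
Its last quantifier says that $\floor{\theta_+}=\floor{\theta_-}$, and that $I$ contains no integer greater than $\theta_+$. Write $x=x_0+Hx_1$ with $|x_0|\le H/2$. We make three observations.

\begin{enumerate}
\item $I$ contains no integer if and only if $|x_0|<t$.
\item Let $|x|\le2H|t|$. Then $|\theta_+|\le(2H+3)|t|$, and the endpoints of $I$ are within $4|t|$ of $Ct$. So $I$ lies above $\theta_+$ if $t>0$, and below $\theta_+$ if $t<0$.
\item Let $|x_0|\le p$. Then $\floor{\theta_+}=\floor{\theta_-}$ holds if $|\alpha t-x_1|<\|\alpha x_0\|$, and fails if $|\alpha t-x_1|>\|\alpha x_0\|$. Indeed, the midpoint of $\theta_\pm$ is congruent to $\alpha x_0$ modulo $1$. Half their distance is within $|x_0|/H\le1/(4p)$ of $|\alpha t-x_1|$, while the two numbers being compared are multiples of $1/(2p)$.
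\end{enumerate}

Let $z\notin\Delta$. For any $y$, take $x_0$ from Lemma~\ref{lem:records}(ii), and let $x_1$ be an integer nearest to $\alpha t$. Then $|x|\le2H|t|$. The floors agree by (3). The condition on $I$ holds by (1) if $t>0$, and by (2) if $t<0$.

Let $z\in\Delta$, take $y$ with $t=a_j$, and suppose some $x$ works. Equality of the floors gives $|\alpha t-x/H|<\frac12$, so $|x|\le2Ht$. By (2) and (1), we have $|x_0|<t\le p$. Lemma~\ref{lem:records}(i) now gives $\|\alpha x_0\|<\|\alpha t\|\le|\alpha t-x_1|$, contradicting (3).

\subsection{Three inequalities}
In the last two formulas we let
\[
\sigma=u+px.
\]
By Lemma~\ref{lem:periodic} and periodicity,
\begin{equation}\label{eq:good}
z\notin\Delta\quad\iff\quad\forall y\;\exists x:\ \sigma\text{ is good}\quad\iff\quad\forall y\;\exists x:\ \sigma\text{ is good and positive}.
\end{equation}
To recognize good $\sigma$, it is enough to draw the checkerboard approximately. Let
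\[
\Pi(\rho,\rho')=\{(X,Y)\;:\;0\le X-\rho Y<1,\ \ 0\le X-\rho'Y<1\}.
\]

\begin{lem}\label{lem:stable}
Let $|\rho+1|<1/N$ and $|\rho'-1|<1/N$. A generic point lies in $\Pi(\rho,\rho')+\zz^2$ if and only if it lies in $\cB$. This remains true if boundary points of $\Pi(\rho,\rho')$ are added or removed.
\end{lem}

\begin{proof}
The interior of $\Pi(-1,1)$ is given by $|Y|<\min(X,1-X)$, and the union of its integer translates is $\cB$. The closures of both parallelograms lie in the strip $|Y|\le1$. At a generic point of this strip, $X+Y$ and $X-Y$ are at distance at least $1/N$ from $\zz$. The numbers $X-\rho Y$ and $X-\rho'Y$ differ from them by less than $1/N$.
\end{proof}

Let $R=4N$, and consider the triangle with vertices $O=(0,0)$,
\[
A=(R+\xi_1,\;-R+\xi_2),\qquad B=(3R+\eta_1+2\eta_2,\;R+\eta_2).
\]
Write the lines $OA$, $AB$, $OB$ as $X=\rho_1Y$, $X=\rho_2Y+\kappa$, $X=\rho_3Y$. Then
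\[
|\rho_1+1|\le\frac2{R-1},\qquad|\rho_2-1|\le\frac3{2R-1},\qquad|\rho_3-3|\le\frac1R.
\]
All three bounds are less than $1/N$. Also $\kappa=A_1-\rho_2A_2\ge1$. Put $\theta_1=\rho_1j$, $\theta_2=\rho_2j+\kappa\sigma$ and $\theta_3=\rho_3j$. The formula is
\begin{equation}\label{eq:Fd}
\forall y\;\;\exists x\;\;\forall j\;\;\exists i\;:\quad\text{exactly one of }\ i\le\theta_1,\ \ i\le\theta_2,\ \ i\le\theta_3\ \text{ holds}.
\end{equation}
A suitable $i$ exists if and only if the two largest of $\theta_1,\theta_2,\theta_3$ have different floors. If $\sigma\le0$, this fails at $j=0$.

Let $\sigma>0$. For $j\ge0$ the smallest of the three is $\theta_1$, and $\theta_1\le\theta_2-1$. For $j\le0$ the smallest is $\theta_3$, and $\theta_3\le\theta_2-1$. So the part $\forall j\,\exists i$ fails if and only if some $j$ has
\[
\floor{\theta_1}=\floor{\theta_2}\qquad\text{or}\qquad\floor{\theta_2}=\floor{\theta_3}.
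\]

With $(X,Y)=\sigma A-(i,j)$, we have $\theta_r-i=X-\rho_rY$ for $r=1,2$. So the first equation has a solution $j$ if and only if $\sigma A\in\Pi(\rho_1,\rho_2)+\zz^2$. Since $A\equiv\xi\pmod{\zz^2}$, Lemma~\ref{lem:stable} turns this into $\sigma\xi\in\cB$.

Likewise, the second equation has a solution if and only if $\sigma B\in\Pi(\rho_2,\rho_3)+\zz^2$. The unimodular map $(X,Y)\mapsto(X-2Y,Y)$ takes this parallelogram to $\Pi(\rho_2-2,\rho_3-2)$, and takes $B$ to a point congruent to $\eta$. So this condition is $\sigma\eta\in\cB$.

We conclude that the part $\forall j\,\exists i$ holds exactly when $\sigma$ is good and positive. By \eqref{eq:good}, formula \eqref{eq:Fd} defines $z\notin\Delta$.

\subsection{Two inequalities}
The following lemma is needed here for $\nu=1$, and in Section~\ref{sec:orthants} for all $\nu$. For $\theta\in\rr^2$, let $f(\theta)=\floor{\theta_1}-\floor{\theta_2}$.

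\begin{lem}\label{lem:band}
Let $\Lambda=\zz(1,1)+\zz(a,b)$ with real $a>b$. Let $\nu\ge1$ be an integer, and let $K=\{\theta:|f(\theta)|<\nu\}$. If $0<b<a<1$, then $K+\Lambda=\rr^2$. If $b\le0\le a$, then the complement of $K+\Lambda$ is $G+\Lambda$, where
\[
G=\{\theta\;:\;f(\theta)\ge\nu,\ \ f(\theta-(a,b))\le-\nu\}.
\]
\end{lem}

\begin{proof}
As $j$ runs through $\zz$, the integers $f_j=f(\theta-j(a,b))$ go from $+\infty$ to $-\infty$. We have $\theta\in K+\Lambda$ if and only if $|f_j|<\nu$ for some $j$. In the first case $|f_{j+1}-f_j|\le1$, so some $f_j$ is zero. In the second case the sequence is nonincreasing. It then avoids $(-\nu,\nu)$ if and only if it jumps over this interval in one step.
\end{proof}

Suppose $\nu=1$, $0<a<1$ and $-2<b<-1$. Then $\theta\in G$ means that there are integers $i,i'$ with $\theta_2<i\le\theta_1$ and $\theta_1-a<i+i'\le\theta_2-b$. This forces $i'\in\{0,1\}$, and therefore
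\begin{equation}\label{eq:holes}
G+\Lambda\;=\;\Bigl([0,a)\times[b,0)\;\;\cup\;\;[0,a+1)\times[b+1,0)\Bigr)+\Lambda.
\end{equation}
We will take the first rectangle very narrow and the second very flat. With respect to two different bases of a finer lattice, each of them will look like a checkerboard square.

\smallskip
\noindent\textbf{Step 1: a change of basis.}
Let $e=(1,1)^T$ and $\bar e=(1,-1)^T$. Since $N\xi$ and $N\eta$ are primitive, the Euclidean algorithm gives an integer matrix $g_0$ with $\det g_0=-1$ and $g_0\eta=\xi$. Let $\gamma=e^Tg_0\bar e$. If $\gamma=0$, i.e., if $g_0\bar e$ is parallel to $\bar e$, multiply $g_0$ on the right by $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$. After this $\gamma\ne0$. Replacing $g_0$ by $-g_0$ if necessary, we have
\[
\det g_0=-1,\qquad g_0\eta\equiv\pm\xi\pmod{\zz^2},\qquad\gamma\ge1.
\]
Since $\det g_0=-1$, the formula for the inverse of a $2\times2$ matrix gives $e^Tg_0^{-1}\bar e=\gamma$ as well.

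Let $\Gamma$ be the largest absolute value of an entry of $g_0$, and put
\[
r=20N\Gamma,\qquad U=\mathrm{Id}+r\,\bar e\,e^T,\qquad g=Ug_0U.
\]
Then $U^{-1}=\mathrm{Id}-r\,\bar e\,e^T$, the matrix $g$ is unimodular, and $g\equiv g_0\pmod N$. Hence
\begin{equation}\label{eq:g}
g^{-1}\xi\equiv\pm\eta\pmod{\zz^2}.
\end{equation}
Define numbers $A,A',B,B'$ by $\bar e^Tg^{-1}=(A,A')$ and $\bar e^Tg=(B,B')$. Expanding
\[
\bar e^Tg^{\pm1}=(\bar e^T\pm2re^T)\,g_0^{\pm1}\,(\mathrm{Id}\pm r\,\bar e\,e^T),
\]
we see that all four are within $10r\Gamma$ of $2\gamma r^2$. The relative error is at most $1/(4N)$, so
\begin{equation}\label{eq:AB}
A,B>2,\qquad|A'/A-1|<1/N,\qquad|B'/B-1|<1/N.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the formula.}
For a column vector $\zeta\in\rr^2$, let
\[
\theta(\zeta)=\Bigl(\frac{\bar e^T\zeta}{B-1},\;\;-\frac{\bar e^Tg^{-1}\zeta}{A-1}\Bigr).
\]
With $\zeta=\sigma\xi+(j,l)$, the formula is
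\begin{equation}\label{eq:Fe}
\forall y\;\;\exists x\;\;\forall l\;\;\exists j\;\;\forall i\;:\quad i\le\theta_1(\zeta)\;\lra\;i\le\theta_2(\zeta).
\end{equation}

\smallskip
\noindent\textbf{Step 3: verification.}
Let $v=(1,0)$. Then
\[
\theta(gv-v)=(1,1),\qquad\theta(v)=(a,b):=\Bigl(\frac1{B-1},\,-\frac A{A-1}\Bigr).
\]
By \eqref{eq:AB}, we have $0<a<1$ and $-2<b<-1$. In particular, the linear map $\theta$ is invertible, and it takes $\zz v+\zz gv$ onto $\Lambda$. The preimages of the two rectangles in \eqref{eq:holes} are
\[
\Pi_1=\{\,0\le\bar e^T\zeta<1,\ \ 0<\bar e^Tg^{-1}\zeta\le A\,\},\qquad
\Pi_2=\{\,0\le\bar e^T\zeta<B,\ \ 0<\bar e^Tg^{-1}\zeta\le1\,\}.
\]
Up to boundary points, $\Pi_1=\Pi(-A'/A,1)$ and $g^{-1}\Pi_2=\Pi(-B'/B,1)$.

The last quantifier in \eqref{eq:Fe} says that $f(\theta(\zeta))=0$. By Lemma~\ref{lem:band}, the part $\exists j\,\forall i$ fails if and only if
\[
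\sigma\xi+(0,l)\;\in\;(\Pi_1\cup\Pi_2)+\zz v+\zz gv.
\]
So the part $\forall l\,\exists j\,\forall i$ fails if and only if $\sigma\xi\in(\Pi_1\cup\Pi_2)+\zz^2$. By Lemma~\ref{lem:stable}, \eqref{eq:g}, \eqref{eq:AB} and the symmetry $\cB=-\cB$, this means that $\sigma\xi\in\cB$ or $\sigma\eta\in\cB$. By \eqref{eq:good}, formula \eqref{eq:Fe} defines $z\notin\Delta$.

All coefficients in the five formulas are computed in polynomial time from $M$, $p$ and $q$. This completes the proof of Proposition~\ref{prop:define}.\hfill$\square$

\section{Eliminating and bounding quantifiers}

We use the following description of a sentence with $s$ inequalities. An \emph{orthant} in $\zz^s$ or $\rr^s$ is given by choosing one of the conditions $\theta_i\ge0$ or $\theta_i<0$ for each $i$. The quantifier-free part of the sentence says that $\theta=(L_1,\dots,L_s)$ lies in a union of orthants $S$. Each variable moves $\theta$ by multiples of its column of coefficients.

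\begin{lem}\label{lem:floor}
\textup{(i)} If $\Phi$ is a short formula and $x$ is a single integer variable, then $\exists x\,\Phi(x,\uu)$ is equivalent to a floor formula.

\textup{(ii)} Sentences $\exists\z\,\forall\y\,F$, with $F$ a floor formula, can be decided in polynomial time.
\end{lem}

\begin{proof}
Each inequality that involves $x$ compares it with an affine function $T(\uu)$. It is enough to test $x=0$ and the values $\floor T-1$, $\floor T$, $\floor T+1$. This gives (i). For (ii), replace each term $\floor T$ by a new universal variable $i$, add the premise $i\le T<i+1$, and apply Theorem~\ref{th:woods}.
\end{proof}

\begin{lem}\label{lem:bound}
Fix $s$. Given a sentence $Q_1x_1\dots Q_nx_n\,\Phi$ with $s$ inequalities and any number of scalar variables, we can compute in polynomial time integers $B_1,\dots,B_n$ with the following property. If $|x_j|\le B_j$ for all $j<i$, then the truth of $Q_ix_i\dots Q_nx_n\,\Phi$ does not change when $x_i$ is restricted to $[-B_i,B_i]$.
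\end{lem}

\begin{proof}
Write $\Phi$ as $v_0+\sum x_iv_i\in S$. Let $E_n=S$ and $E_{i-1}=\{\theta\in\zz^s:Q_ix\ \ \theta+xv_i\in E_i\}$. Going down from $i=n$, we maintain a list $\cL$ of integer linear forms and two integers $C,D$. The set $E_i$ will be a Boolean combination, of any size, of residue classes modulo $D$ and inequalities $\ell(\theta)\ge c$ with $\ell\in\cL$ and $|c|\le C$. Only $\cL$, $C$ and $D$ are computed.

Suppose $v_i$ lies in the rational span of $v_{i+1},\dots,v_n$. By Cramer's rule, some multiple $B_iv_i$, with $B_i\ge1$ of polynomial length, is an integer combination of these vectors. The set $E_i$ is invariant under this translation, so it is enough to test $0\le x<B_i$. Then $\cL$ and $D$ are unchanged, and $C$ grows by at most $B_i\max_\ell|\ell(v_i)|$.

There are at most $s$ other indices $i$. For these, write $v=v_i$, and consider the roots $-\ell(\theta)/\ell(v)$ for $\ell\in\cL$ with $\ell(v)\ne0$. If $x$ is farther than $C+D$ from all roots, we can move it by $D$ towards the nearest root without changing the truth of $\theta+xv\in E_i$. So it is enough to test $0\le x<D$ and
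\begin{equation}\label{eq:tests}
x=\floor{-\ell(\theta)/\ell(v)}+j,\qquad|j|\le C+D+1.
\end{equation}
Replace $D$ by $D\prod|\ell(v)|$, with the product over the nonzero factors. On each residue class of $\theta$ modulo the new $D$, these test values are affine in $\theta$, and constant modulo the old $D$. So $E_{i-1}$ has the required form once we add the forms $\pm(\ell(v)\ell'-\ell'(v)\ell)$ to $\cL$. The new constants are at most $|\ell(v)|\bigl(C+|\ell'(v)|(C+D+2)\bigr)$ in absolute value, or $C+D|\ell'(v)|$ for the tests $0\le x<D$.

Since this second step occurs at most $s$ times, $\cL$ has bounded size and all numbers have polynomial length. The remaining $B_i$ are now found in increasing order of $i$, by bounding the test values at $\theta=v_0+\sum_{j<i}x_jv_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pspace}]
Lemma~\ref{lem:bound} gives membership in $\PSPACE$. Hardness follows from Lemma~\ref{lem:qbf} and formula \eqref{eq:Fe}.
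\end{proof}

\section{Sentences of rank three}

The goal of this section is the following result.

\begin{theo}\label{th:rank}
Let $\Phi$ be a short formula in which the matrix of coefficients of $(\y,\x)$ has rank at most $3$. Then $\exists\z\;\forall\y\;\exists\x\;\Phi(\z,\y,\x)$ can be decided in polynomial time.
\end{theo}

\subsection{Flat directions}
Let $r\in\{2,3\}$. By the \emph{flatness theorem} (see \cite[\S2]{ES}), there is a positive integer $\omega$ with the following property. Call a nonempty rational polytope $P\subset\rr^r$ \emph{wide} if $\wid_w(P)>\omega$ for all nonzero $w\in\zz^r$. Then every translate of a wide polytope contains an integer point.

Consider a family of possibly empty polytopes $P(\uu)=\{\x\in\rr^r:A\x\le b(\uu)\}$. Here the system is short, $b$ is affine, and $\uu$ ranges over the integer points of a given box.

\begin{lem}\label{lem:lists}
There is an integer $C$, depending only on the size of the system, for which the following holds. In polynomial time we can compute a list $\cF$ of short formulas in $\uu$, and a nonempty list $W$ of primitive vectors, such that for every $\uu$ in the box:

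\textup{(i)} if some $F\in\cF$ holds at $\uu$, then $P(\uu)$ is wide;

\textup{(ii)} otherwise, either $P(\uu)$ is empty, or $\wid_w(P(\uu))\le C$ for some $w\in W$.
\end{lem}

\begin{proof}
The number of edges of $P(\uu)$ is at most a constant $c$. Each edge vector is $\lambda v$, where $v$ belongs to a bounded list of directions determined by $A$. Since the vertices have polynomial length, $2^{-\phi}\le\lambda\le2^\phi$ for a polynomially bounded integer $\phi$.

Go through the polynomially many sets $\cE$ of at most $c$ vectors $2^iv$ with $|i|\le\phi$. For each, use Lenstra's algorithm to look for a nonzero $w\in\zz^r$ with $|w\cdot E|\le\omega$ for all $E\in\cE$. If there is one, make it primitive and put it in $W$. If not, put in $\cF$ the short formula expressing $\cE\subseteq P(\uu)-P(\uu)$. Then (i) is clear.

For (ii), let $P(\uu)$ be nonempty, and round each $\lambda$ down to a power of $2$. This gives a set $\cE\subseteq P(\uu)-P(\uu)$, for which the search must have found some $w$. Any two vertices are joined by a path of at most $c$ edges, so $\wid_w(P(\uu))\le2c\,\omega$.
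\end{proof}

Every vertex of $P(\uu)$ is one of boundedly many basic solutions $v(\uu)$, and these are affine in $\uu$. For a vector $\tau$, we say that $P(\uu)+\tau$ \emph{passes the $w$-test} if it contains an integer point on one of the hyperplanes
\begin{equation}\label{eq:planes}
w\cdot\x=\floor{w\cdot(v(\uu)+\tau)}+i,\qquad0\le i\le3C.
\end{equation}
When $\wid_w(P(\uu))\le3C$, these hyperplanes cover all integer points of $P(\uu)+\tau$.

\subsection{Polygons with one shape parameter}
In the next lemma the universal variables may translate a polygon freely, but they change its shape only through one scalar. This is why a bounded number of flat directions is enough.

\begin{lem}\label{lem:planar}
Let $\Psi$ be a short formula, and let $P_j(\z,h)\subset\rr^2$ be boundedly many families as above, with $h$ a scalar. Let $h_j$ be integer affine functions, and $\tau_j$ rational affine maps. Then the sentence
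\[
\exists\z\;\;\forall\y\;:\quad\Psi(\z,\y)\;\lor\;\bigvee_j\Bigl[\,\bigl(P_j(\z,h_j(\z,\y))+\tau_j(\z,\y)\bigr)\cap\zz^2\ne\varnothing\,\Bigr],
\]
with $\z,\y$ restricted to given boxes, can be decided in polynomial time.
\end{lem}

\begin{proof}
Consider one family $P=P_j$. Let $I$ be an integer interval containing all values of $h_j$, and apply Lemma~\ref{lem:lists} with $\uu=(\z,h)$, $h\in I$. A \emph{guess} consists of two formulas $F^-,F^+\in\cF\cup\{\text{false}\}$ and four vectors from $W$. Given a guess, add variables $h^-,h^+\in I$ to the existential block, and replace the $j$-th bracket by
\begin{equation}\label{eq:replace}
\begin{aligned}
&\bigl[\,F^-(\z,h^-)\;\land\;F^+(\z,h^+)\;\land\;h^-\le h_j\le h^+\,\bigr]\\
&\qquad\lor\;\bigl[\,P(\z,h_j)+\tau_j\text{ passes the $w$-test for one of the four }w\,\bigr].
\end{aligned}
\end{equation}
On each line \eqref{eq:planes}, a unimodular change of coordinates leaves one integer variable. So \eqref{eq:replace} is a floor formula by Lemma~\ref{lem:floor}(i). Guessing for all $j$ gives polynomially many sentences, each decidable by Lemma~\ref{lem:floor}(ii). We claim that the original sentence is true if and only if one of these is.

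For fixed $\z$, the set of $h$ with $P(\z,h)\ne\varnothing$ is an interval. On it, each function $h\mapsto\wid_w(P(\z,h))$ is nonnegative and concave. So if $P$ is wide at $h^-$ and at $h^+$, then it is wide in between. Hence \eqref{eq:replace} always implies the original bracket.

Conversely, fix $\z$. Let $h^-$ and $h^+$ be the least and the greatest $h\in I$ at which some formula of $\cF$ holds, and choose $F^\pm$ accordingly. If there is no such $h$, let $F^\pm$ be false. The remaining $h\in I$ with $P(\z,h)\ne\varnothing$ form at most two integer intervals, and Lemma~\ref{lem:lists}(ii) applies at each of their points. If such an interval has at most two points, take a vector $w$ for each point. Otherwise take the vector $w$ for its midpoint $h^*$, rounded down. The distance from $h^*$ to either end is at least a third of the length, so concavity gives $\wid_w\le3C$ on the whole interval. With these choices, \eqref{eq:replace} is equivalent to the original bracket for all $\y$.
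\end{proof}

\subsection{Proof of Theorem~\ref{th:rank}}
Let $A$ and $B$ be the coefficient matrices of $\x$ and $\y$. After a unimodular change of $\x$ and removal of unused variables, we have $\x\in\zz^r$, where $r\le3$ is the rank of $A$. If $r\le1$, apply Lemma~\ref{lem:floor}. Otherwise the rank assumption lets us write
\[
B\y=-A\tau(\y)+h(\y)\,v,
\]
where $\tau$ is a rational linear map, $v$ is a rational vector, and $h$ is an integer linear form. When $r=3$ we take $h=0$.

Put $\Phi$ in disjunctive normal form with non-strict inequalities. Then $\exists\x\,\Phi$ says that one of boundedly many polyhedra $P_j(\z,h(\y))+\tau(\y)$ contains an integer point. By Lemma~\ref{lem:bound}, we may restrict $\z$ and $\y$ to boxes, and then intersect every $P_j$ with a sufficiently large cube. For $r=2$, Lemma~\ref{lem:planar} finishes the proof.

Let $r=3$, so that $P_j=P_j(\z)$. Apply Lemma~\ref{lem:lists} to each family. For each $j$, guess either $F\in\cF$ or $w\in W$, and replace the $j$-th condition by $F(\z)$ or by the $w$-test. The new condition always implies the old one. For every $\z$, some guess makes them equivalent for all $\y$. So it is enough to decide the polynomially many new sentences.

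Replace each floor in \eqref{eq:planes} by a new bounded universal variable $y^*$, and let $\Psi$ include the disjunct that $y^*$ has the wrong value. In the $j$-th condition, choose unimodular coordinates with $w\cdot\x=x_3$. An integer point on the plane $x_3=y^*+i$ is then an integer point in the slice of $P_j(\z)$ at height $y^*+i-\tau_3(\y)$, translated by $(\tau_1(\y),\tau_2(\y))$. Up to a constant denominator, this height is an integer affine function. So Lemma~\ref{lem:planar} applies again.\hfill$\square$

\section{Orthants modulo a lattice}\label{sec:orthants}

In this section $S\subseteq\zz^s$ is a union of orthants and $\Lambda\subseteq\zz^s$ is a lattice. Let $O^+=\nn^s$, and let $O^-$ be the opposite orthant. A \emph{reflection} $\theta_i\mapsto-1-\theta_i$ permutes the orthants, and amounts to negating one inequality.

\begin{lem}\label{lem:normal}
If $\Lambda$ has rank at least $s-1$, then one of the following holds:

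\textup{(i)} $S+\Lambda$ is empty or equal to $\zz^s$;

\textup{(ii)} $S+\Lambda=S'+\Lambda$, where $S'$ is a union of orthants that does not depend on one of the coordinates;

\textup{(iii)} after reflections, $\Lambda$ spans a hyperplane $\mu\cdot\theta=0$ with all $\mu_i>0$, and $S\subseteq O^+\cup O^-$.
\end{lem}

\begin{proof}
If some vector of $\Lambda$ has nonzero coordinates with the signs of an orthant $O$, then $O+\Lambda=\zz^s$. This gives (i) when the rank is $s$. Otherwise let $\mu$ be a normal vector. If $\mu_i=0$, then $\Lambda$ contains a nonzero multiple of the unit vector $e_i$, and (ii) holds with $S'=S+\zz e_i$. If no $\mu_i$ vanishes, reflect to make them all positive. Every orthant $O$ other than $O^\pm$ then has $O+\Lambda=\zz^s$, so (i) or (iii) holds.
\end{proof}

Call a subset of $\zz^s$ \emph{$\Lambda$-short} if it equals $(G\cap\zz^s)+\Lambda$ for a short set $G\subseteq\rr^s$. When the complement of $S+\Lambda$ is $\Lambda$-short, a universal quantifier over $\Lambda$ can be replaced by an existential one.

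\begin{lem}\label{lem:line}
Let $v\in\zz^s$ be nonzero. Let $Y\subseteq\rr^s$ be a short set whose intersection with each line parallel to $v$ either is an interval, possibly empty, or contains a ray. Then the complement of $Y+\zz v$ is $G+\zz v$, for a short set $G$ that meets each such line in an interval.
\end{lem}

\begin{proof}
Let $G=\{\theta:\ \forall\lambda\in\rr\ \ (\theta+\lambda v\in Y\Rightarrow0<\lambda<1)\}$. This set is short and disjoint from $Y+\zz v$. On each line parallel to $v$ it is an intersection of intervals. If $\theta+\zz v$ misses $Y$, then $Y$ contains no ray of the line through $\theta$. So the intersection is an interval, and it lies strictly between two consecutive points of $\theta+\zz v$. The first of these points is in $G$.
\end{proof}

\begin{lem}\label{lem:three}
If $s\le3$, then $\zz^s\setminus(S+\Lambda)$ is $\Lambda$-short.
\end{lem}

\begin{proof}
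Rank $0$ is trivial. Along a line, each of the $s$ signs changes at most once. So the line is cut into at most four pieces with constant signs, of which the first and the last are unbounded. Hence Lemma~\ref{lem:line} applies to every union of real orthants, and this settles rank~$1$.

For higher rank we use Lemma~\ref{lem:normal}. Case (i) is trivial. In case (ii), project out the unused coordinate and use induction on $s$. In case (iii), we have $s=3$ and $\Lambda$ has rank $2$. The sets $O^++\Lambda$ and $O^-+\Lambda$ lie in the complementary $\Lambda$-invariant half-spaces $\mu\cdot\theta\ge0$ and $\mu\cdot\theta<0$, which we can treat separately. By symmetry, it is enough to show that the complement of $\nn^3+\Lambda$ is $\Lambda$-short.

Projection to the first two coordinates maps $\Lambda$ bijectively onto a lattice $\bar\Lambda$ of finite index in $\zz^2$. Order $\nn^2$ by the value of $\mu_1\theta_1+\mu_2\theta_2$, breaking ties by $\theta_1$. Let $D\subset\nn^2$ consist of the least representatives of the classes modulo $\bar\Lambda$. Each class of $\zz^3$ modulo $\Lambda$ has one point in $D\times\zz$. This point has the largest third coordinate among the points of the class in $\nn^2\times\zz$. Therefore
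\[
\zz^3\setminus(\nn^3+\Lambda)\;=\;(D\times\zz_{<0})+\Lambda.
\]

It remains to describe $D$. The set $\nn^2\setminus D$ is closed under adding $\nn^2$. Let $v$ be a coordinatewise minimal element of it with $v_1,v_2>0$, and let $v'\in D$ represent $v$. If $v'_i>0$, then $v'-e_i$ precedes $v-e_i\in D$ in its class, which is impossible. So $v'=0$, and $v-e_1$ is the least representative $v^*$ of $-e_1$. Note that $v^*+e_1$ is a nonzero point of $\bar\Lambda$, so in any case it lies outside $D$. We conclude that
\[
\nn^2\setminus D\;=\;\{(a,0),\ (0,b),\ v^*+e_1\}+\nn^2,
\]
where $(a,0)$ and $(0,b)$ are the first points outside $D$ on the two axes. Both $a$ and $b$ are at most the index of $\bar\Lambda$. All three points can be found by Lenstra's algorithm and binary search.
\end{proof}

\begin{lem}\label{lem:twice}
Let $s=2$, let $E=\zz^2\setminus(S+\Lambda)$, and let $\Lambda\subseteq\Lambda'\subseteq\zz^2$ be lattices. Then $\zz^2\setminus(E+\Lambda')$ is $\Lambda'$-short.
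\end{lem}

\begin{proof}
If $\Lambda$ has rank $2$ or lies on a coordinate axis, then $E$ is a union of orthants, and Lemma~\ref{lem:three} applies. Otherwise, after reflections, $\Lambda=\zz v$ with $v_1,v_2>0$. If $\Lambda'$ has rank $1$, apply Lemma~\ref{lem:line} twice.

Let $\Lambda'$ have rank $2$. If $S$ contains $O^+$ or $O^-$, then $E$ is empty. So assume that $S$ lies in the union of the two mixed orthants. No line parallel to $v$ meets both of them. Hence if $S$ misses one, then $E$ contains it, and $E+\Lambda'=\zz^2$.

In the remaining case $S$ consists of both mixed orthants. Write $v=\nu v'$ with $\nu\ge1$ and $v'$ primitive in $\Lambda'$, and rescale the axes so that $v'=(1,1)$. Then $E$ is cut out by $\floor{\theta_1/\nu}=\floor{\theta_2/\nu}$, and $E+\zz v'$ by $|\floor{\theta_1}-\floor{\theta_2}|<\nu$. Complete $v'$ to a basis of $\Lambda'$ by a vector $(a,b)$ with $a>b$. Subtracting a multiple of $v'$, we get either $0<b<a<1$ or $b\le0\le a$. Now apply Lemma~\ref{lem:band}. Its set $G$ is invariant under $v'$, so we may replace it by its part
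\[
0\le\theta_2<1,\qquad\theta_1\ge\nu,\qquad\theta_1-a<\floor{\theta_2-b}-\nu+1.
\]
Here the floor takes at most two values, so this set is short.
\end{proof}

\section{Proof of Theorem~\ref{th:main} (membership part)}

By Lemma~\ref{lem:bound}, the first $k-d$ blocks can be restricted to integers of polynomial length. It is therefore enough to decide in polynomial time the sentences formed by the last $d$ blocks. Negating if necessary, we assume that they start with $\exists$. Sentences with $k<d$ are covered by adding unused outer blocks.

The case $d=2$ is Theorem~\ref{th:woods}. Below, $\theta=(L_1,\dots,L_s)$.

\subsection{The case $d=5$}
The sentence is $\exists\z\,\forall\y\,\exists\x\,\forall\x'\,\exists\x'':\theta\in S$, with $s=2$. Let $\Lambda$ be generated by the columns of $\x''$, and $\Lambda'$ by those of $\x'$ and $\x''$. In the notation of Lemma~\ref{lem:twice}, the last two blocks say that $\theta(\z,\y,\x,0,0)\notin E+\Lambda'$. By that lemma, the sentence is equivalent to
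\[
\exists\z\;\;\forall\y\;\;\exists\x,\x',\x''\;:\;\theta\in G
\]
for a short set $G$. All inequalities here are affine functions of $\theta\in\zz^2$, so Theorem~\ref{th:rank} applies.

\subsection{The case $d=4$}
Write the sentence as $\exists\z\,\forall\y\,\exists\x\,\forall\x':\theta\notin S$, with $s=3$. Let $\Lambda$ be generated by the columns of $\x'$. By Lemma~\ref{lem:three}, the sentence is equivalent to $\exists\z\,\forall\y\,\exists\x,\x':\theta\in G$ for a short set $G$. Since $\theta\in\zz^3$, Theorem~\ref{th:rank} applies.

\subsection{The case $d=3$}
The sentence is $\exists\z\,\forall\y\,\exists\x:\theta\in S$. If $\x$ is a single variable, use Lemma~\ref{lem:floor}. Otherwise, by the definition of $d$, the block $\y=y$ is a single variable, and either $\x\in\zz^2$ or $s=4$. Let $\Lambda$ be generated by the columns of $\x$. If its rank is at most $2$, then Theorem~\ref{th:rank} applies. So assume that $s=4$ and that the rank is at least $3$.

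Apply Lemma~\ref{lem:normal}. Case (i) is trivial. Case (ii) leaves three inequalities, so Theorem~\ref{th:rank} applies. In case (iii) we may assume $\x\in\zz^3$. The affine function
\[
\sigma(y,\z)=\sum_{i=1}^4\mu_i\bigl(\theta_i+\tfrac12\bigr)
\]
does not depend on $\x$. If it does not depend on $y$ either, then the column of $y$ lies in the span of $\Lambda$, and Theorem~\ref{th:rank} applies once more.

Otherwise $\sigma$ takes both signs for every $\z$. It is positive when $\theta\in O^+$ and negative when $\theta\in O^-$, so the sentence is false unless $S=O^+\cup O^-$. In that case $\theta\in S$ says that the numbers $\theta_i+\frac12$ are all nonnegative or all nonpositive. Equivalently,
\[
\x\;\in\;v(y,\z)+\sigma(y,\z)\,T.
\]
Here $v(y,\z)$ is the point where $\theta_1=\theta_2=\theta_3=-\frac12$, and $T$ is a rational tetrahedron with a vertex at $0$ that does not depend on $y$ and $\z$.

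Using Lenstra's algorithm, find a nonzero integer vector $w$ minimizing $\wid_w(T)$. Choose unimodular coordinates with $w\cdot\x=x_3$, and rescale $\sigma$ and $T$ so that $\wid_w(T)=1$. Then $v+\sigma T$ contains an integer point whenever $|\sigma|>\omega$, and all its points satisfy $|x_3-v_3|\le|\sigma|$. Write
\[
\sigma=\delta\,(y-y_0(\z)),\qquad v_3=\gamma\,(y-y_0(\z))+\gamma_0(\z),
\]
with rational constants $\delta\ne0$ and $\gamma$, and affine functions $y_0$ and $\gamma_0$.

Suppose the sentence holds with witness $\z$. At both $y=\floor{y_0}$ and $y=\floor{y_0}+1$ we have $|\sigma|\le|\delta|$, and so $\|v_3\|\le|\delta|$. This gives $\|\gamma\|\le2|\delta|$. Hence if $\|\gamma\|>2|\delta|$, the sentence is false. Otherwise, shift $x_3$ by an integer multiple of $y$ to make $|\gamma|\le2|\delta|$. Now $|\sigma|\le\omega$ implies $|v_3-\gamma_0(\z)|\le2\omega$, and so $|x_3-\gamma_0(\z)|\le3\omega$ on the whole tetrahedron. The sentence is therefore equivalent to
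\[
\exists\z,z'\;\;\forall y\;\;\exists x_1,x_2\;:\quad|\sigma|>\omega\;\;\lor\bigvee_{|i|\le3\omega}\theta(\z,y,x_1,x_2,z'+i)\in S,
\]
where for the forward implication we take $z'=\floor{\gamma_0(\z)}$. The last two blocks have three variables in total, so Theorem~\ref{th:rank} applies. This completes the proof of Theorem~\ref{th:main}, and Corollary~\ref{cor:five} is read off from the definition of $d$.\hfill$\square$

\section{Final remarks and open problems}

\subsection{}
In \cite[\S11.4]{NP1} it is asked whether five variables are needed for $\NP$-hardness. Assuming $\PP\ne\NP$, the answer depends on the number of blocks. With three blocks they are needed, since the format $(1,1,2;\,s)$ is in $\PP$. With four blocks they are not, since $(1,1,1,1;\,4)$ is $\NP$-complete.

\subsection{}
We count each inequality once, regardless of how $\beta$ uses it. One could instead allow only $\land$ and $\lor$, and count occurrences. The hardness bounds remain absolute constants. Formula \eqref{eq:Fe} then has four occurrences. In \eqref{eq:Fa} one can use $t\le0\,\lor\,\lambda\le0\,\lor\,(|x|<t\,\land\,|\lambda'|<\lambda)$, which has six.

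\subsection{}
Conjunctions alone are also enough. The argument in \S\ref{ss:two}, applied to the remainder of $t$ modulo $2p$, shows that $z\notin\Delta$ is equivalent to
\[
\forall y\;\;\exists x,x',y',y''\;:\quad|x|<t-2py''<2p,\qquad|\lambda'|<\lambda<1.
\]
So a system of six inequalities in $m+5$ variables, with $m+2$ blocks ending in $\exists$, is complete for level $m$. Theorem~\ref{th:main} describes the hardest function $\beta$ for each format. We leave open the finer classification for each individual $\beta$, and in particular for systems of inequalities.

\end{document}
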